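# Top Signatures From Interfering Partners in Composite Higgs Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composite Higgs models often contain several top partners whose mass splittings are comparable to their widths. These states interfere, so their pair-production rates are not products of branching ratios, and neither the standard decay pattern nor the LHC limits apply directly. We prove that interference cannot hide them. Consider any number of narrow partners, with arbitrary mass and width matrices, decaying to $Wb$, $Zt$ and $ht$. Their rates in the six final states are at least those of a mixture of two ordinary vectorlike quarks whose cross sections add up to that of one quark. This normalization is optimal. The rates also exceed $0.91$ times those of a single ordinary quark, in all six final states at once. We extend the first statement to production through vector resonances and to decays into new scalars.

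## 1 Introduction

When the Higgs is a pseudo-Nambu–Goldstone boson and the top is partially composite [1], the strong sector contains vectorlike quarks (VLQs) that couple mainly to the third generation. Their signatures were reviewed in [2]. For small electroweak mixing, the equivalence theorem fixes the branching ratios (BRs) of a singlet $\tilde T$ and of the charge-2/3 members of a bidoublet:

$$
\tilde T\to Wb,\ Zt,\ ht\quad(2:1:1),\qquad\qquad T,\ T_{2/3}\to Zt,\ ht\quad(1:1). \tag{1}
$$

Larger mixing is treated by diagonalizing the mass matrix [3,4]. ATLAS and CMS cover it by scanning all BRs $B=(B_W,B_Z,B_h)$ with $\sum_aB_a=1$ [5,6]. These treatments describe each partner as an *ordinary* VLQ: an isolated state whose pairs decay to the channels $a,b$ with probability $B_aB_b$.

This description fails for overlapping states, which require a matrix propagator [7]. Barducci et al. [8] computed the interference of two VLQs with negligible off-diagonal self-energies, and found that it can almost cancel a given final state. Banerjee, Buarque Franzosi and Ferretti [9] kept the off-diagonal terms. They showed that the rate is governed by a joint BR that does not factorize, and evaluated it in an $SU(5)/SO(5)$ model. To our knowledge, it has remained open whether interfering partners can evade a limit that holds for every ordinary VLQ.

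We answer this question with a comparison theorem, valid for any number of states and any mixing, including CP violation. As in the searches, we work at leading order in the narrow-width expansion. The proof uses Lyapunov equations and balanced bases, which are standard in linear systems theory [10]. The new results are Theorems 1 and 2 and Lemma 2.

## 2 Top-partner VLQs

Overlap already occurs in the minimal bidoublet. Let $s_L$ be the degree of compositeness of $t_L$, and let $\lambda$ be the coupling of the bidoublet to $t_R$, so that $y_t\simeq\lambda s_L$. The splitting between $T$ and $T_{2/3}$ is about $Ms_L^2/2$, and their widths are $\lambda^2M/32\pi$. The ratio of the two, $16\pi y_t^2/\lambda^4$, is about $0.9$ for $y_t=0.85$ and $\lambda=2.5$. Larger representations contain further nearly degenerate states [9].

**Rates.** Consider $n$ quarks of charge 2/3 with mass matrix $M+\mu$, where $\mu$ is Hermitian. We call them a *cluster* if their splittings and widths are small compared with $M$. The ratio of splittings to widths is arbitrary.

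Each final state $\alpha$ defines a vector $u_\alpha\in\mathbb C^n$ of decay amplitudes. The partial width matrices and the effective Hamiltonian are

$$
\Gamma_a=\sum_{\alpha\in a}u_\alpha u_\alpha^\dagger\ge0,\qquad \Gamma=\sum_a\Gamma_a,\qquad H=\mu-\tfrac i2\Gamma .
$$

Stable states decouple and are dropped, so the eigenvalues of $H$ have negative imaginary parts.

Near resonance the propagator is proportional to $G(\omega)=(\omega-H)^{-1}$, with $\omega=(p^2-M^2)/2M$. Following the fermion line, the amplitude for producing a pair that decays to $\alpha\bar\beta$ is proportional to

$$
u_\alpha^\dagger\,G(\omega)\,g\,G(\omega')\,u_\beta .
$$

Here $g$ is the production vertex in the space of partners. For QCD production, gauge invariance gives $g=1$.

After summing over final helicities and decay angles, the spin dependence factors out by rotational invariance. Squaring and integrating over $\omega$ and $\omega'$ gives

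$$
\sigma_{ab}=\sigma_0N_{ab},\qquad N_{ab}={\rm Tr}\,(E_a\,g\,F_b\,g^\dagger)\ge0, \tag{2}
$$

where $\sigma_0$ is the pair cross section of one quark. By Parseval's identity,

$$
E_a=\int\frac{d\omega}{2\pi}\,G^\dagger\Gamma_aG=\int_0^\infty\! dt\,e^{iH^\dagger t}\,\Gamma_a\,e^{-iHt},\qquad
F_a=\int\frac{d\omega}{2\pi}\,G\,\Gamma_aG^\dagger=\int_0^\infty\! dt\,e^{-iHt}\,\Gamma_a\,e^{iH^\dagger t}.
$$

Thus $N_{ab}/n$ is the joint BR of [9]. Differentiating the time integrands shows that $E_a$ and $F_a$ are the unique solutions of

$$
i(E_aH-H^\dagger E_a)=\Gamma_a,\qquad i(HF_a-F_aH^\dagger)=\Gamma_a . \tag{3}
$$

Since $i(H-H^\dagger)=\Gamma$, we have $\sum_aE_a=\sum_aF_a=1$.

For the rest of this section $g=1$, except in Lemma 1. The searches do not distinguish which of the two quarks decays to which channel. The six observable rates are therefore given by $N^s=(N+N^T)/2$.

**Comparison with an ordinary VLQ.** Our main result is the following.

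**Theorem 1.** *Let a cluster of any size, with any $\mu$ and $\Gamma_a$, decay only to $Wb$, $Zt$ and $ht$.*

*(a) There are BRs $B,B'$ and weights $w,w'\ge0$ with $w+w'\ge1$ such that*

$$
N^s_{ab}\ \ge\ w\,B_aB_b+w'B'_aB'_b\qquad\text{for all }a,b .
$$

*Hence any selection with efficiencies $\epsilon_{ab}=\epsilon_{ba}\ge0$ satisfies*

$$
\sum_{a,b}\epsilon_{ab}N_{ab}\ \ge\ \min_B\sum_{a,b}\epsilon_{ab}B_aB_b . \tag{4}
$$

*(b) There is a single set of BRs $B$ such that*

$$
N^s_{ab}\ \ge\ \kappa\,B_aB_b\quad\text{for all }a,b,\qquad \kappa=\frac{16}{(7-2\sqrt2)^2}=0.919\ldots \tag{5}
$$

*If at most two channels are open, (5) holds with $\kappa=1$.*

Inequality (4) is optimal, as shown below. We have not determined whether $\kappa$ can be raised to 1 for three channels.

The proof rests on the fact that, for every invertible matrix $K$,

$$
{\rm Tr}\big[K^{-1}\,i(KH-H^\dagger K)\big]={\rm Tr}\big[K^{-1}\,i(HK-KH^\dagger)\big]={\rm Tr}\,\Gamma . \tag{6}
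$$

We write

$$
\bar B_a=\frac{{\rm Tr}\,\Gamma_a}{{\rm Tr}\,\Gamma},\qquad d_a=\sqrt{N_{aa}},\qquad c_{ab}=\frac{N^s_{ab}}{d_ad_b}.
$$

The next two lemmas use only (3) and (6). They therefore hold, at fixed $H$, with any positive semidefinite matrices in place of the $\Gamma_a$. In particular, they apply to nonnegative combinations of channels. In their proofs we may also replace $\Gamma_a$ by $\Gamma_a+\eta$ in (3), which makes $E_a$ and $F_a$ positive definite, and let $\eta\to0^+$ at the end.

**Lemma 1.** *For any $g$, $\ N_{aa}\ge|{\rm Tr}\,g\Gamma_a|^2/({\rm Tr}\,\Gamma)^2$. In particular, $d_a\ge\bar B_a$ for $g=1$.*

*Proof.* By (3) and (6), ${\rm Tr}\,\Gamma_aE_a^{-1}={\rm Tr}\,\Gamma_aF_a^{-1}={\rm Tr}\,\Gamma$. Write

$$
{\rm Tr}\,g\Gamma_a={\rm Tr}\Big[\big(\Gamma_a^{1/2}E_a^{-1/2}\big)\big(E_a^{1/2}gF_a^{1/2}\big)\big(F_a^{-1/2}\Gamma_a^{1/2}\big)\Big].
$$

The modulus of this trace is at most the product of the three Hilbert–Schmidt norms. These are $\sqrt{{\rm Tr}\,\Gamma}$, $\sqrt{N_{aa}}$ and $\sqrt{{\rm Tr}\,\Gamma}$. ∎

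The second lemma improves on Lemma 1 for two channels whose mixed final state is depleted.

**Lemma 2.** *If $d_1\ge d_2>0$ and $c\equiv c_{12}<1$, then*

$$
\bar B_1+\bar B_2\le\rho\,(d_1+c\,d_2),\qquad \rho=\frac{7-2\sqrt2}{4}.
$$

*Proof.* Choose units with ${\rm Tr}\,\Gamma=1$.

*Step 1: a balanced basis for each channel.* Fix $a\in\{1,2\}$ and diagonalize $F_a^{1/2}E_aF_a^{1/2}=V\Theta^2V^\dagger$, with $V$ unitary and $\Theta={\rm diag}(\tau_i)>0$. Then $\sum_i\tau_i^2=d_a^2$. The matrix $R=F_a^{1/2}V\Theta^{-1/2}$ satisfies

$$
R^\dagger E_aR=\Theta,\qquad R^{-1}F_a(R^\dagger)^{-1}=\Theta .
$$

Set $p_i=-2\,{\rm Im}\,(R^{-1}HR)_{ii}$, so that $\sum_ip_i=1$. In this basis the diagonal entries of (3) read

$$
(R^\dagger\Gamma_aR)_{ii}=\big(R^{-1}\Gamma_a(R^\dagger)^{-1}\big)_{ii}=\tau_ip_i .
$$

Hence $p_i\ge0$. The Cauchy–Schwarz inequality gives $|(R^{-1}\Gamma_aR)_{ii}|\le\tau_ip_i$. Summing over $i$, and restoring the channel label,

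$$
\beta_a\equiv\frac{\bar B_a}{d_a}\le\sum_ip_{ai}z_{ai},\qquad z_{ai}\equiv\frac{\tau_{ai}}{d_a}\in(0,1]. \tag{7}
$$

*Step 2: the two channels share the total width.* For $t>0$, apply (6) to $K=E_1+tE_2$:

$$
{\rm Tr}\,\Gamma_1K^{-1}+t\,{\rm Tr}\,\Gamma_2K^{-1}=1. \tag{8}
$$

The positive matrix $F_1^{1/2}E_2F_1^{1/2}$ has trace $N_{21}$, so $E_2\le N_{21}F_1^{-1}$. In the basis of channel 1 this gives $R^\dagger KR\le\Theta+tN_{21}\Theta^{-1}$. Similarly, $E_1\le N_{12}F_2^{-1}$ gives $R^\dagger KR\le t\Theta+N_{12}\Theta^{-1}$ in the basis of channel 2. Inversion reverses these inequalities, so

$$
{\rm Tr}\,\Gamma_1K^{-1}\ge\sum_i\frac{p_{1i}\,\tau_{1i}^2}{\tau_{1i}^2+tN_{21}},\qquad
t\,{\rm Tr}\,\Gamma_2K^{-1}\ge\sum_i\frac{p_{2i}\,\tau_{2i}^2}{\tau_{2i}^2+N_{12}/t}.
$$

Choose $t=(d_1/d_2)\sqrt{N_{12}/N_{21}}$. Then

$$
\frac{tN_{21}}{d_1^2}=\frac{N_{12}}{t\,d_2^2}=\frac{\sqrt{N_{12}N_{21}}}{d_1d_2}\le c .
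$$

With $\psi(z)=(1+c)z^2/(z^2+c)$, equation (8) now implies

$$
\sum_{a=1,2}\sum_ip_{ai}\,\psi(z_{ai})\le1+c . \tag{9}
$$

*Step 3: comparing (7) with (9).* For $0<z\le1$ we have

$$
z-\psi=\frac{z(1-z)(c-z)}{z^2+c},\qquad 1-\psi=\frac{c\,(1-z^2)}{z^2+c}.
$$

Since $z(c-z)\le c^2/4$, it follows that $z-\psi\le\frac c4(1-\psi)$. Equivalently, $z\le(1-\frac c4)\psi+\frac c4$. Inserting this into (7) and using (9),

$$
\beta_1+\beta_2\le\Big(1-\frac c4\Big)(1+c)+\frac c2=(1+c)\left[1+\frac{c(1-c)}{4(1+c)}\right]\le\rho\,(1+c).
$$

The last step holds because $c(1-c)/(1+c)$ has maximum $3-2\sqrt2$ on $[0,1]$. Finally, $\beta_1\le1$ gives

$$
\bar B_1+\bar B_2=(d_1-d_2)\beta_1+d_2(\beta_1+\beta_2)\le\rho\,(d_1+c\,d_2).\qquad∎
$$

*Proof of Theorem 1.* Suppose that a vector $y\ge0$ satisfies $y_ay_b\le N^s_{ab}$ for all $a,b$. Then $B=y/\sum_ay_a$ satisfies (5) with the constant $(\sum_ay_a)^2$. We construct such vectors using Lemmas 1 and 2 together with the row sums

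$$
\sum_bN^s_{ab}=\tfrac12\big({\rm Tr}\,E_a+{\rm Tr}\,F_a\big)\ge\sqrt{{\rm Tr}\,E_a\;{\rm Tr}\,F_a}\ \ge\ d_a . \tag{10}
$$

By Lemma 1, $d_a=0$ only if channel $a$ is closed. With one open channel, $N_{11}=n\ge1$. With two, take $y=(d_1,d_2)$ if $c_{12}\ge1$, and $y=(c_{12}d_1,d_2)$ otherwise. Then $\sum_ay_a\ge1$, by Lemma 1 and by (10) respectively.

With three open channels there are three cases.

*(i) At most one of $c_{12},c_{13},c_{23}$ exceeds 1.* Label the channels so that $c_{12}$ is the largest, and take

$$
y=(c_{13}d_1,\ c_{23}d_2,\ d_3).
$$

This vector is admissible because $c_{13},c_{23}\le1$ and $c_{13}c_{23}\le c_{12}$. Its sum is $\sum_bN^s_{3b}/d_3$, which is at least 1 by (10).

*(ii) All three are at least 1.* Then $y=(d_1,d_2,d_3)$ is admissible, and its sum is at least 1 by Lemma 1.

In these two cases (a) holds with $w'=0$, and (b) holds with $\kappa=1$.

*(iii) Two of them exceed 1 and the third, $c=c_{12}$, is below 1.* Label the channels so that $d_1\ge d_2$. The vector $y=(d_1,c\,d_2,d_3)$ is admissible, and Lemmas 1 and 2 give

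$$
\sum_ay_a\ge\frac{\bar B_1+\bar B_2}{\rho}+\bar B_3\ge\frac1\rho .
$$

This proves (b) with $\kappa=\rho^{-2}$.

For (a), place two vectors $\vec e_1,\vec e_2$ in the first quadrant of the plane, with lengths $d_1,d_2$ and relative angle $\arccos c$. Let $\vec e_3$ have length $d_3$ and point along $\vec e_1+\vec e_2$. Then $\vec e_a\cdot\vec e_b\le N^s_{ab}$ for all $a,b$. Lemma 1, applied to $\Gamma_1+\Gamma_2$, gives

$$
|\vec e_1+\vec e_2|^2=N_{11}+N_{22}+2N^s_{12}\ge(\bar B_1+\bar B_2)^2 .
$$

Hence $|\vec e_1+\vec e_2+\vec e_3|\ge1$. Write $\vec e_a=(y_a,y'_a)$, and normalize $y$ and $y'$ to obtain $B$ and $B'$. The weights $w=(\sum_ay_a)^2$ and $w'=(\sum_ay'_a)^2$ satisfy $w+w'\ge1$. ∎

**What remains of the pattern (1).** Take any number of singlets and bidoublets, with $b_R$ decoupled, and work in the equivalence-theorem limit. The singlets decay to $q_L$ and the doublets to $t_R$. Gauge invariance then gives

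$$
\Gamma_W=\tfrac12\Gamma_{\tilde T},\qquad \Gamma_{h,Z}=\tfrac14\Gamma_{\tilde T}+u_\pm u_\pm^\dagger,\qquad u_\pm=(\xi,\pm\zeta).
$$

Here $\Gamma_{\tilde T}$ is the singlet width matrix, while $\xi$ and $\zeta$ collect the amplitudes of the $T$ and $T_{2/3}$ states. All mixing within the cluster is contained in $\mu$.

With $\ell={\rm Tr}\,\Gamma_{\tilde T}/{\rm Tr}\,\Gamma$, we find

$$
\bar B=\Big(\frac\ell2,\ \frac12-\frac\ell4,\ \frac12-\frac\ell4\Big).
$$

This is the width-weighted average of the two patterns in (1), and it does not depend on $\mu$. By Lemma 1, the $t\bar thh$ and $t\bar tZZ$ cross sections are each at least $\sigma_0(\frac12-\frac\ell4)^2\ge\sigma_0/16$, however strong the mixing. Without singlets, each is at least $\sigma_0/4$.

**One bidoublet.** This case can be solved in closed form, and it shows that (4) is optimal. Choose $\xi,\zeta>0$ and write, in terms of Pauli matrices $\hat\sigma_k$,

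$$
\Gamma=\gamma(1+\delta\hat\sigma_3),\qquad \Gamma_h-\Gamma_Z=\gamma\, r\,\hat\sigma_1,\qquad \mu=\tfrac\gamma2\,\vec x\cdot\hat\sigma,\qquad r^2=1-\delta^2 .
$$

We treat $\vec x$ as free, since heavier states also contribute to $\mu$. For $E_h-E_Z=X_0+\vec X\cdot\hat\sigma$, equation (3) becomes

$$
X_0=-\delta X_3,\qquad (X_1,X_2,r^2X_3)+\vec x\times\vec X=(r,0,0).
$$

Its solution is

$$
\vec X=\frac rD\big(r^2+x_1^2,\ \ x_1x_2-r^2x_3,\ \ x_1x_3+x_2\big),\qquad D=r^2+x_1^2+x_2^2+r^2x_3^2 .
$$

The matrix $F_h-F_Z$ follows by $\vec x\to-\vec x$. Therefore

$$
N_{hh,ZZ}=\frac{1+C}{2}\mp\frac{\delta\, r\,x_1x_3}{D},\qquad N_{hZ}+N_{Zh}=1-C,
$$

$$
C=\frac{r^2}{D^2}\Big[(r^2+x_1^2)^2+x_1^2x_2^2-r^4x_3^2+(1+\delta^2)(x_1^2x_3^2-x_2^2)\Big].
$$

The pattern (1) corresponds to $C=0$.

For $\delta=x_1=x_2=0$ we obtain $C=(1-x_3^2)/(1+x_3^2)^2$, the interference factor found in [8]. At $x_3=\sqrt3$, the $Zh$ final state takes $9/16$ of the events. No sum of ordinary VLQs gives more than $1/2$, so this signal lies outside everything covered by a BR scan.

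For $x_1=x_3=0$ and $x_2=r$ we obtain $N_{hh}=N_{ZZ}=(1+r^2)/4$. A selection that accepts every final state except $Zh$ then collects $(1+r^2)/2$. The right-hand side of (4) for this selection is $\min_B(1-2B_ZB_h)=1/2$. Thus (4) is saturated as $r\to0$, even though two quarks are produced.

**LHC limits.** Assume that the efficiencies depend only on the final state, so that differences in top polarization are neglected. Then (4) shows that a counting experiment which excludes an ordinary VLQ for all BRs also excludes every cluster of that mass.

For a combination of several signal regions, assume in addition that an excluded signal stays excluded when events are added to it. By (5), every cluster is then excluded at any mass where all ordinary VLQs are excluded with signal strength $\kappa$.

CMS excludes an ordinary $T$ below 1.48 TeV for all BRs [6]. At that mass the cross section falls by roughly a factor 1.7 per 100 GeV, so the factor $\kappa$ should cost only about 15 GeV. This last figure is an estimate and not a recast. Theorem 1 applies equally to bottom partners decaying to $Wt$, $Zb$ and $hb$.

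## 3 Vector resonances

A heavy vector above threshold decays mostly to partners [2,4]. Its coupling matrix $g$ need not be proportional to the identity. Part (a) of Theorem 1 extends to this case, and also to clusters with further decay modes.

**Theorem 2.** *Let $g$ be arbitrary, and allow any additional decay channels to contribute to $\Gamma$. Define*

$$
\bar g=\frac{{\rm Tr}\,[\,g\,(\Gamma_W+\Gamma_Z+\Gamma_h)]}{{\rm Tr}\,\Gamma}.
$$

*There are BRs $B^{(j)}$ on the three standard channels, and weights $w_j\ge0$ with $\sum_jw_j\ge|\bar g|^2$, such that*

$$
N^s_{ab}\ge\sum_jw_jB^{(j)}_aB^{(j)}_b\qquad\text{for }a,b\in\{W,Z,h\}.
$$

*Proof.* We use two classical facts about real symmetric matrices of size at most 4 [11].

1. If $\alpha^TA\alpha\ge0$ for all $\alpha\ge0$, then $A$ is the sum of a positive semidefinite matrix and a matrix with nonnegative entries.
2. A positive semidefinite matrix with nonnegative entries has the form $\sum_jy^{(j)}y^{(j)T}$, with all $y^{(j)}\ge0$.

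Let $g_a={\rm Tr}\,g\Gamma_a/{\rm Tr}\,\Gamma$ and $Q_{ab}={\rm Re}\,g_ag_b^*$ for the three standard channels. The matrix $Q$ is positive semidefinite, and its entries add up to $|\bar g|^2$.

Lemma 1, applied to $\sum_a\alpha_a\Gamma_a$, gives $\alpha^T(N^s-Q)\alpha\ge0$ for all $\alpha\ge0$. By the first fact, there is a matrix $P$ with $P_{ab}\le N^s_{ab}$ such that $P-Q$ is positive semidefinite. Hence $P$ is positive semidefinite and $\sum_{a,b}P_{ab}\ge|\bar g|^2$.

Now replace the entries of $P$ by their absolute values. This leaves the principal minors of orders 1 and 2 unchanged, and it cannot decrease the $3\times3$ determinant. The result is again positive semidefinite, and so is

$$
P^+_{ab}=\tfrac12\big(P_{ab}+|P_{ab}|\big).
$$

We have $0\le P^+_{ab}\le N^s_{ab}$ and $\sum_{a,b}P^+_{ab}\ge|\bar g|^2$. The second fact, with $w_j=(\sum_ay_a^{(j)})^2$, completes the proof. ∎

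Consider a heavy gluon $G'$ with chiral coupling matrices $g_L$ and $g_R$, and partners with only the standard decays. We assume that the production amplitude varies slowly across the cluster. The theorem then applies to the sum of the QCD and $G'$ amplitudes, for each helicity and each production configuration.

This sum is linear in $g_{L,R}$. After integration, the total weight is therefore at least the cross section of one VLQ with the width-averaged couplings

$$
\bar g_{L,R}=\frac{{\rm Tr}\,g_{L,R}\Gamma}{{\rm Tr}\,\Gamma},
$$

including its interference with QCD. The bound is useful for a $G'$, whose couplings to mostly composite states have a common sign. It can be empty for a triplet $Z'$, which couples to $T$ and $T_{2/3}$ with opposite signs.

In cascades such as $W'\to T\bar b$ or $W'\to T\bar B$, only one leg belongs to the cluster. If it is created in the normalized state $\phi$, it decays to channel $a$ with probability $\phi^\dagger E_a\phi$. The identity ${\rm Tr}\,\Gamma_aE_a^{-1}={\rm Tr}\,\Gamma$ implies $E_a\ge\Gamma_a/{\rm Tr}\,\Gamma$. For a bidoublet with $\delta=0$, a produced $T$ or $T_{2/3}$ therefore decays to each of $ht$ and $Zt$ at least a quarter of the time, for any $\mu$.

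## 4 New composite scalars

Larger cosets contain extra scalars, which open decays such as $T\to t\eta$ [4,9]. Let $\Gamma_{\rm exo}$ be the width matrix of all nonstandard modes. Theorem 2 with $g=1$ gives, for any selection,

$$
\sum_{a,b}\epsilon_{ab}N_{ab}\ \ge\ \left(1-\frac{{\rm Tr}\,\Gamma_{\rm exo}}{{\rm Tr}\,\Gamma}\right)^{2}\min_B\sum_{a,b}\epsilon_{ab}B_aB_b ,
$$

where the minimum runs over the three standard channels. The prefactor does not depend on $\mu$. It is optimal, because it is attained by a single VLQ when the selection rejects the exotic modes.

Our results rely on comparing only a few channels. With arbitrarily many channels, (4) fails by any fixed factor, so it does not follow from unitarity alone.

To see this, let $n$ be a multiple of 4 and set $\mu=0$. Introduce one channel for each of the $2^n$ vectors $e_a\in\{\pm1\}^n$, with $\Gamma_a=2^{-n}e_ae_a^T$. Then $\Gamma=1$ and $N_{ab}=4^{-n}(e_a\cdot e_b)^2$. Take $\epsilon_{ab}=1$ if $a=b$ or $e_a\perp e_b$, and $\epsilon_{ab}=0$ otherwise. The left-hand side of (4) is $n^22^{-n}$.

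By the Motzkin–Straus theorem [12], the right-hand side is $1/m$, where $m$ is the largest size of a set of these vectors with no orthogonal pair. The Frankl–Rödl theorem [13] gives $m\le(2-\varepsilon)^n$ for an absolute constant $\varepsilon>0$. The ratio of the two sides therefore tends to zero as $n\to\infty$.
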